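\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\A{\mathbb{A}}
\newcommand\PP{\mathbb{P}}
\newcommand\SL{\operatorname{SL}}
\newcommand\SU{\operatorname{SU}}
\newcommand\SO{\operatorname{SO}}
\newcommand\tr{\operatorname{tr}}
\newcommand\dv{\operatorname{div}}

\begin{document}

\title[Measure preserving words on $\SU(2)$]{Two-letter words that preserve Haar measure on $\SU(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Puder and Parzanchevski showed that a word which is measure preserving on every finite group is primitive, and asked whether the single group $\SU(2)$ suffices. We show that it does for all words in two letters, apart from those satisfying an explicit divisibility condition on their exponents. We also show that the proportion of two-letter words of given length which are measure preserving on $\SU(2)$ is exponentially small, and we treat products of two-letter words in disjoint letters.
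\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

The distribution of the values of a word has been studied since Frobenius counted the ways of writing an element of a finite group as a commutator. An element $w$ of the free group $F_r$ is \emph{measure preserving} on a compact group $G$ if the word map $w\colon G^r\to G$ sends Haar measure to Haar measure. This is so when $w$ is \emph{primitive}, that is, part of a basis of $F_r$. Conversely, a word which is measure preserving on all finite groups is primitive. This was proved by Puder \cite{Pu} for $r=2$ and by Puder and Parzanchevski \cite{PP} in general.

No single finite group detects primitivity, because a finite group satisfies a law. It was asked in \cite[\S8]{PP} whether a single compact Lie group does, and in particular whether a word which is measure preserving on $\SU(2)$ must be primitive. The work of Magee and Puder \cite{MP1,MP2} extracts a great deal of information about a word from the measures it induces on unitary and orthogonal groups, but it lets the dimension tend to infinity. For a fixed group there are exact formulas for special words, such as powers and surface words. We know of no published method that applies to a typical word.

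In this note we answer the question for words in two letters, with one family of exceptions. Let $(a,b)$ be a basis of $F_2$. A word which is not conjugate to a power of $a$ is conjugate to a cyclically reduced word
\begin{equation}\label{form}
b^{\epsilon_1}a^{n_1}\,b^{\epsilon_2}a^{n_2}\cdots b^{\epsilon_m}a^{n_m},\qquad \epsilon_i=\pm1,\quad n_i\in\Z.
\end{equation}
We call an index $i\in\Z/m\Z$ a \emph{turn} if $\epsilon_{i+1}=-\epsilon_i$. At a turn, $n_i\ne0$.

\begin{definition}
The word \eqref{form} is \emph{resonant at $(a,b)$} if there is a prime $p$ such that more than $m/2$ of the indices $i$ are turns with $p\mid n_i$. Powers of $a$ are not resonant at $(a,b)$.
\end{definition}

\begin{theorem}\label{main}
Let $w\in F_2$ be a word which is resonant at no basis. If $w$ is measure preserving on $\SU(2)$, or merely on $\SO(3)$, then $w$ is primitive.
\end{theorem}

There is a variant of the hypothesis which involves only one basis (Definition~\ref{tame}), and it gives the following.

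\begin{theorem}\label{generic}
There exists $\delta>0$ such that, among the cyclically reduced words of length $L$ in $F_2$, the proportion which are measure preserving on $\SU(2)$ or on $\SO(3)$ is $O(e^{-\delta L})$.
\end{theorem}

Let $\chi_j$ be the character of the $j$th symmetric power of the natural representation of $\SU(2)$, and let $c_j(w)$ be the mean of $\chi_j\circ w$. Then $w$ is measure preserving on $\SU(2)$ exactly when the series $\Phi_w(\tau)=\sum_{j\ge0} c_j(w)\tau^j$ is the constant $1$. This series is a period of a family of complex varieties, so it continues analytically outside a finite set. We show that its branches tend to $0$ at infinity. The idea of continuing a generating function of moments to infinity is due to Duistermaat and van der Kallen \cite{DK}, who used it for Laurent polynomials on a torus.

The growth of the periods is governed by the degenerations of pairs of matrices in $\SL_2$, that is, by valuations. The key technical result, Theorem~\ref{degeneration}, says that along any degeneration the trace of $w$ blows up at least as fast as the volume form of the character variety.

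The argument proves more than we have stated: every progression $M,2M,3M,\dots$ contains some $j$ with $c_j(w)\neq0$ (Theorem~\ref{progression}). This allows us to treat certain words in any number of letters (Theorem~\ref{products}).

We do not settle the question of \cite{PP} in full. For resonant words the inequality of Theorem~\ref{degeneration} can fail, and in three or more letters we have nothing beyond Theorem~\ref{products}.

\section{Periods}\label{periods}

Throughout this section, $X$ is a smooth connected affine complex variety of dimension $d$. By a \emph{valuation} of $\C(X)$ we mean the order of vanishing $v$ along a prime divisor $E$ on a smooth variety birational to $X$. Let $\pi$ be a uniformizer for $v$. For a nonzero rational $k$-form $\eta$, let $\nu(\eta)$ be the largest integer $n$ such that $\pi^{-n}\eta$ is a section of $\Omega^k(\log E)$ at the generic point of $E$, and put $\nu(0)=\infty$. For $g\in\C(X)^\times$ we have
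\begin{equation}\label{rules}
\nu(g\eta)=v(g)+\nu(\eta),\qquad \nu(\eta\wedge\eta')\ge\nu(\eta)+\nu(\eta'),\qquad \nu(dg/g)\ge0.
\end{equation}

\begin{proposition}\label{growth}
Let $f$ be a nonconstant regular function on $X$, $\omega$ a regular $d$-form, and $\gamma$ a compact $d$-cycle. Suppose that
\begin{equation}\label{hyp}
\nu(\omega)\ge\min(0,v(f))
\end{equation}
for every valuation $v$. Then there is a finite set $\Sigma\subset\C$ such that the function
$$I(\zeta)=\int_\gamma\frac{\omega}{\zeta-f},$$
defined for large $|\zeta|$, continues analytically along every path in $\C\setminus\Sigma$. Each of its branches is $O((\log|\zeta|)^N)$, for some $N$, as $\zeta\to\infty$ with bounded argument.
\end{proposition}

We use the following theorem of Steenbrink \cite{St}, extended to open fibers by Steenbrink and Zucker \cite[\S5]{SZ}. Let $Y\to\Delta$ be a projective morphism from a complex manifold to a disc with coordinate $t$, smooth over the punctured disc and with reduced central fiber. Let $D$ be a normal crossing divisor which contains the central fiber and has relative normal crossings over the punctured disc. Then the higher direct images of $\Omega^\bullet_{Y/\Delta}(\log D)$ are locally free, and the Gauss--Manin connection on them has a logarithmic pole with nilpotent residue. In particular, the integral of a relative logarithmic form of top degree over a flat family of cycles in the fibers of $Y\setminus D$ is a polynomial in $\log t$ with coefficients holomorphic on $\Delta$.

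\begin{proof}[Proof of Proposition~\ref{growth}]
Choose a smooth projective $Y\supset X$ such that $D=Y\setminus X$ is a simple normal crossing divisor and $f$ extends to a morphism $Y\to\PP^1$. Let $\Sigma$ be the set of finite critical values of $f$ on $Y$ and on the strata of $D$. Write $X_\zeta=X\cap f^{-1}(\zeta)$. Over $\C\setminus\Sigma$, the divisors $D+f^{-1}(\zeta)$ form a family with relative normal crossings. So the varieties $X_\zeta$ and $X\setminus X_\zeta$ form locally trivial families. Transporting $\gamma$ along a path gives cycles $\gamma_\zeta$ in $X\setminus X_\zeta$, and integration over $\gamma_\zeta$ continues $I$.

Suppose that the path returns to the region where $|\zeta|$ is large. The class of $\gamma_\zeta$ in $H_d(X)$ is that of $\gamma$. By the Gysin sequence
$$H_{d-1}(X_\zeta)\to H_d(X\setminus X_\zeta)\to H_d(X),$$
$\gamma_\zeta-\gamma$ is homologous to the tube over a flat family of cycles $\delta_\zeta$ in $X_\zeta$. By Leray's residue formula, the new branch differs from the original one, which is $O(|\zeta|^{-1})$, by
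$$\pm2\pi i\int_{\delta_\zeta}\omega/df.$$

Put $t=1/f$, and restrict $Y$ to a small disc $\Delta$ around $t=0$. Each remaining component of $D$ has $v(f)\le0$. So \eqref{hyp} says that $t\omega$ is a section of $\Omega^d(\log D)$. Therefore
$$\omega/df=-t\omega\Big/\frac{dt}t$$
is a relative logarithmic form of top degree. By semistable reduction \cite{KKMS}, we can make the central fiber reduced by extracting a root of $t$ and modifying $Y$ over $t=0$. Logarithmic forms pull back to logarithmic forms, and $dt/t$ changes only by a constant factor. The theorem quoted above now gives the bound.
\end{proof}

To verify \eqref{hyp}, we use log canonical pairs \cite{Ko}. We need two facts about them. The first is inversion of adjunction \cite[Theorem 7.5]{Ko}. Let $S$ be a smooth divisor on a smooth variety $W$, and let $B$ be an effective $\mathbb{Q}$-divisor not containing $S$. If $(S,B|_S)$ is log canonical at a point, then so is $(W,S+B)$.

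The second concerns an effective $\mathbb{Q}$-divisor on a smooth surface whose components through a point are smooth and pairwise transverse there. If their coefficients are at most $1$ and have sum at most $2$, then the pair is log canonical at the point. This follows by blowing up the point once.

\begin{lemma}\label{adjunction}
Let $t_1,\dots,t_k,s_1,\dots,s_l\in\C(X)$ be algebraically independent, and let $v$ be a valuation with all $v(t_i)>0$ and all $v(s_i)\ge0$. Let $g$ be a polynomial in these elements such that $g_0=g(0,s)$ is not zero. Suppose that $\mu>0$ is rational and that $(\A^l,\mu^{-1}\dv g_0)$ is log canonical at the center of $v$. Then
$$v(g)\le\mu\,\nu\Bigl(\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_k}{t_k}\wedge ds_1\wedge\cdots\wedge ds_l\Bigr).$$
\end{lemma}

\begin{proof}
Applying inversion of adjunction $k$ times, we see that
$$(\A^{k+l},\ \dv(t_1\cdots t_k)+\mu^{-1}\dv g)$$
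is log canonical on a neighborhood of the center of $v$. Take a log resolution of this neighborhood, and local coordinates $y_i$ adapted to it at a closed point of the center of $v$. Up to units, the form in the statement is $\prod y_i^{\alpha_i}\bigwedge dy_i/y_i$, and $g$ is $\prod y_i^{\beta_i}$. Log canonicity says that $\beta_i\le\mu\alpha_i$. As $v(y_i)\ge0$, the lemma follows from \eqref{rules}.
\end{proof}

\section{Trace Polynomials}\label{traces}

Fix a basis $(a,b)$ of $F_2$. By the theorem of Vogt and Fricke, the trace of a word $w$ in two elements of $\SL_2$ is a polynomial $f$ in
$$x=\tr a,\qquad y=\tr b,\qquad z=\tr ab.$$
The bases $(b,a)$, $(a,b^{-1})$ and $(a,ab)$ give the coordinates $(y,x,z)$, $(x,y,xy-z)$ and $(x,z,xz-y)$. These moves generate $\operatorname{Aut}F_2$, so the form
$$\theta=dx\wedge dy\wedge dz$$
is independent of the basis, up to sign.

In this section we compute three leading terms of $f$. Formulas of this kind go back to Horowitz \cite{Ho}; see also \cite{BK,Ka}.

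For $n\in\Z$, define $U_n\in\Z[x]$ by $U_n(\xi+\xi^{-1})=(\xi^n-\xi^{-n})/(\xi-\xi^{-1})$. Then $a^n=U_n(x)a-U_{n-1}(x)$, and
$$\Lambda_n:=\tr(a^nb)=U_n(x)z-U_{n-1}(x)y.$$
For $n\neq0$ the roots of $U_n$ are simple. They are the numbers $\xi+\xi^{-1}$ for which $\xi^2\ne1$ and the order of $\xi^2$ divides $n$. We also have
\begin{equation}\label{cheb}
U_n^2+U_{n-1}^2-xU_nU_{n-1}=1,\qquad U_{n-1}U_{n'}-U_nU_{n'-1}=U_{n-n'}.
\end{equation}

Suppose that $w$ is cyclically reduced and involves both letters. Let $m_a$ and $m_b$ be the numbers of occurrences of $a^{\pm1}$ and of $b^{\pm1}$. Reading $w$ cyclically, let $e_+$ be the number of subwords equal to $ab$ or $b^{-1}a^{-1}$, and let $e_-$ be the number equal to $ab^{-1}$ or $ba^{-1}$.

\begin{lemma}\label{zdegree}
If $w$ is conjugate to $a^{\alpha_1}b^{\beta_1}\cdots a^{\alpha_n}b^{\beta_n}$, with all exponents nonzero, then $f$ has degree $n$ in $z$, with leading coefficient $\prod_iU_{\alpha_i}(x)U_{\beta_i}(y)$.
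\end{lemma}

\begin{proof}
Write each $a^{\alpha_i}$ and $b^{\beta_i}$ as a linear function of $a$ or $b$, and expand. One term is $\prod_iU_{\alpha_i}(x)U_{\beta_i}(y)\tr((ab)^n)$, and $\tr((ab)^n)$ is monic of degree $n$ in $z$. The other terms involve cyclic words with fewer than $n$ pairs of syllables, so they have smaller degree by induction.
\end{proof}

\begin{lemma}\label{bdegree}
Write $w$ in the form \eqref{form}, and let $2h$ be the number of turns. Then $f$ has total degree $m=m_b$ in $(y,z)$, and its part of degree $m$ is
$$P=\pm(y^2+z^2-xyz)^h\prod_{i\text{ a turn}}U_{n_i}(x)\prod_{i\text{ not a turn}}\Lambda_{\epsilon_in_i}.$$
\end{lemma}

\begin{proof}
Replace $b$ by an arbitrary $2\times2$ matrix $B$, and $b^{-1}$ by its adjugate $B^*=\tr B-B$. By the Cayley--Hamilton theorem, the trace of the resulting product is a polynomial in $x$, $y=\tr B$, $z=\tr aB$ and $\det B$. It is homogeneous of degree $m$ in $B$, and setting $\det B=1$ gives $f$. So $f$ has degree at most $m$ in $(y,z)$, and we can compute $P$ by taking $B$ of rank one.

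Let $[\ ,\ ]$ be the determinant form on $\C^2$. If $Be=[r',e]\,r$ for vectors $r,r'$, then $B^*e=-[r,e]\,r'$. Up to sign, the trace is therefore a product of $m$ brackets. According as $(\epsilon_i,\epsilon_{i+1})$ is $(1,1)$, $(-1,-1)$, $(1,-1)$ or $(-1,1)$, the $i$th bracket is, up to sign,
$$\Lambda_{n_i},\qquad \Lambda_{-n_i},\qquad U_{n_i}(x)[r',ar'],\qquad U_{n_i}(x)[r,ar].$$
Each of the last two kinds occurs $h$ times. Applying this to the commutator, whose trace is $x^2+y^2+z^2-xyz-2$, we find that $[r,ar][r',ar']=\pm(y^2+z^2-xyz)$.
\end{proof}

\begin{lemma}\label{bidegree}
Put $u=z/(xy)$. There is a polynomial $g$ such that
$$f=x^{m_a}y^{m_b}g(1/x,1/y,u),\qquad g(0,0,u)=\pm u^{e_+}(1-u)^{e_-}.$$
\end{lemma}

\begin{proof}
We argue as before, now replacing both letters by arbitrary matrices $A$ and $B$. By homogeneity, each monomial $x^iy^jz^k=x^{i+k}y^{j+k}u^k$ of $f$ has $i+k\le m_a$ and $j+k\le m_b$. The terms for which both are equalities are computed by taking $Ae=[q',e]\,q$ and $Be=[r',e]\,r$.

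The trace is then, up to sign, a product of brackets, one for each pair of consecutive letters. Two equal letters give $\pm x$ or $\pm y$. The brackets $[q',r]$ and $[q',r']$ occur $e_+$ and $e_-$ times. Since $q$ occurs as often as $q'$, and $r$ as often as $r'$, the brackets $[r',q]$ and $[q,r]$ also occur $e_+$ and $e_-$ times. Finally,
$$[q',r][r',q]=\tr AB=z,\qquad [q',r'][q,r]=\pm\tr AB^*=\pm(xy-z).\qedhere$$
\end{proof}

\section{Degenerations}\label{degenerations}

We now introduce the class of words to which our method applies. In what follows, the powers of primitive elements include the primitive elements themselves and the identity.

\begin{definition}\label{tame}
A word $w\in F_2$ is \emph{tame} if it is not a power of a primitive element and satisfies one of the following conditions:
\begin{enumerate}
\item[(i)] $w$ is resonant at no basis;
\item[(ii)] for some basis $(a,b)$, $w$ is resonant neither at $(a,b)$ nor at $(b,a)$, and its cyclic reduction satisfies $\min(m_a,m_b)\ge2\max(e_+,e_-)$.
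\end{enumerate}
\end{definition}

A word in which some letter occurs exactly once is primitive. So if $w$ is not a power of a primitive element, then
\begin{equation}\label{two}
m_a\ge2\quad\text{and}\quad m_b\ge2\quad\text{in every basis}.
\end{equation}

In this section, $X$ is any variety as in Section~\ref{periods} whose function field contains $\C(x,y,z)$, and $v$ is a valuation of $\C(X)$. We write $|g|=-v(g)$ for the order of the pole of $g$. By \eqref{rules},
\begin{equation}\label{trivial}
-\nu(\theta)\le|x|+|y|+|z|
\end{equation}
in every basis.

\begin{theorem}\label{degeneration}
If $w$ is tame, then for every valuation $v$,
\begin{equation}\label{key}
-\nu(\theta)\le\max(0,|f|).
\end{equation}
\end{theorem}

We first treat the degenerations in which a generator has bounded trace.

\begin{lemma}\label{elliptic}
Suppose that $w$ is not a power of a primitive element and is not resonant at $(a,b)$. If $|x|\le0$, then \eqref{key} holds.
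\end{lemma}

\begin{proof}
Let $R=\max(|y|,|z|)$. By \eqref{trivial}, we may assume $R>0$. Consider the surface $\A^1\times\PP^1$ with coordinates $(x,(y:z))$. By Lemma~\ref{bdegree}, the divisor of $P$ on this surface has three kinds of components, all smooth.
\begin{itemize}
\item The curve $y^2+z^2-xyz=0$ has multiplicity $h\le m/2$.
\item A vertical line $x=\xi+\xi^{-1}$, where $\xi^2$ has order $k\ge2$, has multiplicity equal to the number of turns with $k\mid n_i$. This is at most $m/2$, as $w$ is not resonant at $(a,b)$.
\item The section $\Lambda_n=0$ has multiplicity equal to the number of $i$ which are not turns and have $\epsilon_in_i=n$.
\end{itemize}
By \eqref{cheb}, the first curve is disjoint from the sections, and distinct sections meet transversally. The vertical lines which occur have $x\ne\pm2$, so they are transverse to all the other components. The multiplicities of the components through any point have sum at most $m$.

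\vskip3pt
\noindent\textbf{Case 1: the center of $v$ lies on no section of multiplicity greater than $m/2$.}
The divisor $\frac2m\dv P$ is then log canonical at the center of $v$. Suppose $R=|z|$; the case $R=|y|$ is the same. Put $t=1/z$ and $s=y/z$. We have $f=z^mg(t,x,s)$, with $g(0,x,s)=P(x,s,1)$, and
$$\theta=\pm z^2\theta_0,\qquad\theta_0=\frac{dt}t\wedge dx\wedge ds.$$
By Lemma~\ref{adjunction},
$$|f|=mR-v(g)\ge\frac m2\bigl(2R-\nu(\theta_0)\bigr)=-\frac m2\,\nu(\theta).$$
As $m\ge2$, this implies \eqref{key}.

\vskip3pt
\noindent\textbf{Case 2: the center of $v$ lies on a section $\Lambda_k=0$ of multiplicity greater than $m/2$.}
Replace the basis $(a,b)$ by $(a,a^kb)$. This replaces $(y,z)$ by $(\Lambda_k,\Lambda_{k+1})$, which by \eqref{cheb} is an invertible linear change over $\C[x]$. So $R$ is unchanged, and in the new coordinates
$$|z|=R>\max(0,|y|).$$
In \eqref{form}, the change preserves $m$ and the exponents at the turns, and it subtracts $k$ from each of the other $\epsilon_in_i$. Thus more than half of the $n_i$ are now zero. The number $n$ of Lemma~\ref{zdegree} is the number of nonzero $n_i$, so $1\le n<m/2$.

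Suppose first that $|y|\le0$, and put $t=1/z$. By Lemma~\ref{zdegree}, $f=z^ng(t,x,y)$, where $g(0,x,y)=\prod_iU_{\alpha_i}(x)U_{\beta_i}(y)$. The divisor of this product has normal crossings and multiplicities at most $n$. Also $\theta=\pm z\theta_0$, with $\theta_0=\frac{dt}t\wedge dx\wedge dy$. By Lemma~\ref{adjunction},
$$|f|\ge n\bigl(|z|-\nu(\theta_0)\bigr)=-n\,\nu(\theta).$$

Suppose now that $|y|>0$, and put $t_1=1/y$ and $t_2=y/z$. Each monomial $x^iy^jz^l$ of $f$ has $j+l\le m$ and $l\le n$. Hence $f=y^{m-n}z^ng(t_1,t_2,x)$ for a polynomial $g$. The product $\prod_iU_{\beta_i}(y)$ has leading term $\pm y^{m-n}$, so $g(0,0,x)=\pm\prod_iU_{\alpha_i}(x)$, and its roots have multiplicity at most $n$. Also $\theta=\pm yz\theta_0$, with $\theta_0=\frac{dt_1}{t_1}\wedge\frac{dt_2}{t_2}\wedge dx$. Using Lemma~\ref{adjunction} and $m-n\ge n$, we obtain
$$|f|\ge(m-n)|y|+n|z|-n\,\nu(\theta_0)\ge-n\,\nu(\theta).$$
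In both subcases, \eqref{key} follows.
\end{proof}

When all three coordinates have poles, there is often no cancellation in $f$.

\begin{lemma}\label{hyperbolic}
Suppose that $w$ is not a power of a primitive element and that $|x|,|y|>0$. Then \eqref{key} holds in each of the following cases:
\begin{enumerate}
\item[(1)] $|z|>|x|+|y|$;
\item[(2)] $|z|=|xy-z|=|x|+|y|$;
\item[(3)] each of $|x|,|y|,|z|$ is less than the sum of the other two.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{trivial}, it suffices to prove $|f|\ge|x|+|y|+|z|$. Let $u=z/(xy)$. By Lemmas~\ref{zdegree} and~\ref{bidegree}, each monomial $x^iy^jz^k=x^{i+k}y^{j+k}u^k$ of $f$ satisfies
$$i+k\le m_a,\qquad j+k\le m_b,\qquad k\le n.$$

In case (1), $|u|>0$. The monomial $x^{m_a}y^{m_b}u^n$ occurs in $f$ by Lemma~\ref{zdegree}, and it has a larger pole than any other. By \eqref{two},
$$|f|=m_a|x|+m_b|y|+n|u|\ge2|x|+2|y|+|u|=|x|+|y|+|z|.$$

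In case (2), $u$ and $1-u$ are units for $v$. So Lemma~\ref{bidegree} gives $|f|=m_a|x|+m_b|y|\ge|x|+|y|+|z|$.

In case (3), put $m'=m_a+m_b-2e_+$. Rewrite $w$ in the basis $(c,b)$, where $c=ab$. Each $a^{\pm1}$ produces one letter $b^{\mp1}$, and each subword $ab$ or $b^{-1}a^{-1}$ produces a cancellation. So at most $m'$ letters $b^{\pm1}$ remain, and $m'\ge2$ by \eqref{two}. The coordinates for this basis are $(z,y,yz-x)$. Lemma~\ref{bdegree} therefore shows that each monomial of $f$ has $i+j\le m'$.

By hypothesis, there are positive numbers $\rho_1,\rho_2,\rho_3$ such that
$$|x^iy^jz^k|=\rho_1(i+k)+\rho_2(j+k)+\rho_3(i+j)$$
for all $i,j,k$. The monomial $x^{m_a}y^{m_b}u^{e_+}$ occurs in $f$ by Lemma~\ref{bidegree}. It is the only one with $i+k=m_a$, $j+k=m_b$ and $i+j=m'$. Hence
$$|f|=\rho_1m_a+\rho_2m_b+\rho_3m'\ge2(\rho_1+\rho_2+\rho_3)=|x|+|y|+|z|.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degeneration}]
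Assume condition (i) of Definition~\ref{tame}. If some primitive element $a$ has $|\tr a|\le0$, we extend it to a basis and apply Lemma~\ref{elliptic}. Otherwise $|x|,|y|,|z|$ are positive integers in every basis, and we choose a basis which minimizes their sum. Passing to $(b,(ab)^{-1})$ permutes the coordinates cyclically, so we may assume that $|z|$ is the largest of the three. Comparison with $(a,b^{-1})$ gives $|xy-z|\ge|z|$. According as $|z|$ is greater than, equal to, or less than $|x|+|y|$, we are in case (1), (2) or (3) of Lemma~\ref{hyperbolic}.

Now assume condition (ii), and use the basis it provides. By Lemma~\ref{elliptic}, applied to $(a,b)$ and $(b,a)$, we may assume $|x|,|y|>0$. By Lemma~\ref{hyperbolic}(1), we may assume $|u|\le0$. We have
$$\theta=\pm x^2y^2\theta_0,\qquad\theta_0=\frac{dt_1}{t_1}\wedge\frac{dt_2}{t_2}\wedge du,\qquad t_1=1/x,\quad t_2=1/y.$$
Let $e=\max(e_+,e_-)$, which is at least $1$. In the notation of Lemma~\ref{bidegree}, the roots of $g(0,0,u)$ have multiplicity at most $e$. By Lemma~\ref{adjunction},
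$$|f|\ge m_a|x|+m_b|y|-e\,\nu(\theta_0)\ge e\bigl(2|x|+2|y|-\nu(\theta_0)\bigr)=-e\,\nu(\theta),$$
and \eqref{key} follows.
\end{proof}

Some restriction on resonant words is necessary in Theorem~\ref{degeneration}. For $w=a^2ba^2b^{-1}$ we have
$$f=(x^2-2)^2-2-x^2(x^2+y^2+z^2-xyz-4).$$
The monomial valuation with $v(x)=1$ and $v(y)=v(z)=-1$ has $|f|=0$ and $\nu(\theta)=-1$.

\section{Main Theorems}\label{main theorems}

We deduce the results of the introduction from the following statement.

\begin{theorem}\label{progression}
If $w\in F_2$ is tame, then for every positive integer $M$ there is a positive multiple $j$ of $M$ with $c_j(w)\ne0$.
\end{theorem}

\begin{proof}
Let $X=\C^\times\times\SL_2(\C)$, regarded as the variety of pairs $a=\operatorname{diag}(\xi,\xi^{-1})$, $b=(b_{ij})$. Thus
$$x=\xi+\xi^{-1},\qquad y=b_{11}+b_{22},\qquad z=\xi b_{11}+\xi^{-1}b_{22}.$$
The invariant volume form on $\SL_2$ is $\omega_0=db_{11}\wedge db_{22}\wedge db_{12}/b_{12}$. Consider the regular form
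$$\omega=(\xi-\xi^{-1})^2\,\frac{d\xi}\xi\wedge\omega_0=-\theta\wedge\frac{db_{12}}{b_{12}}.$$
By \eqref{rules} and Theorem~\ref{degeneration}, every valuation satisfies $\nu(\omega)\ge\nu(\theta)\ge\min(0,v(f))$. By Lemma~\ref{zdegree}, $f$ is not constant. So Proposition~\ref{growth} applies to the cycle $\gamma=\{|\xi|=1\}\times\SU(2)$.

By the Weyl integration formula, $C=\int_\gamma\omega$ is nonzero, and $C^{-1}\int_\gamma\varphi\,\omega$ is the Haar mean of $\varphi$ for every continuous function $\varphi$ on $\SU(2)^2$ which is invariant under simultaneous conjugation. Since $\sum_j\chi_j(g)\tau^j=(1-\tau\tr g+\tau^2)^{-1}$, we obtain
\begin{equation}\label{series}
\Phi_w(\tau)=\frac{I(\tau+\tau^{-1})}{C\tau}
\end{equation}
for small $\tau\ne0$. Therefore $\Phi_w$ continues along all but finitely many of the rays from the origin, and along each such ray it is $O(|\tau|^{-1}(\log|\tau|)^N)$ at infinity.

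If $c_j(w)=0$ for all positive multiples $j$ of $M$, then near the origin
$$\sum_{\lambda^M=1}\Phi_w(\lambda\tau)=M.$$
Continue this identity along a ray on which all $M$ terms can be continued. The left side tends to $0$, a contradiction.
\end{proof}

A word which is measure preserving on $\SU(2)$ is measure preserving on the quotient $\SO(3)$, and then $c_j(w)=0$ for all even $j>0$. Taking $M=2$, we see that a tame word is measure preserving on neither group.

\begin{proof}[Proof of Theorem~\ref{main}]
Since $w$ is not tame, it is the $k$th power of a primitive element for some $k\ge0$. If $k=0$, then $c_2(w)=3$. If $k\ge2$, then
$$c_2(w)=\frac2\pi\int_0^\pi(1+2\cos2k\alpha)\sin^2\alpha\,d\alpha=1.$$
Hence $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
A uniformly random reduced word of length $L$ is a trajectory of an irreducible aperiodic Markov chain on the four letters, and it is cyclically reduced with probability at least $2/3$. Fix a small $\varepsilon>0$. By the large deviation estimate for finite Markov chains, all but an exponentially small proportion of the cyclically reduced words of length $L$ have the following property: for $k\le3$, each reduced word of length $k$ occurs with frequency within $\varepsilon$ of $\frac14\,3^{1-k}$. We show that such a word $w$ is tame.

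Up to errors $O(\varepsilon L)$, we have $m_a=m_b=L/2$ and $e_+=e_-=L/6$. So $\min(m_a,m_b)\ge2\max(e_+,e_-)$. A turn whose exponent is divisible by a prime starts with one of the four subwords $b^{\pm1}a^{\pm2}$. There are $L/9+O(\varepsilon L)$ of these, which is less than $m_b/2$. So $w$ is not resonant at $(a,b)$, nor, by symmetry, at $(b,a)$. Finally, $w$ contains both $a$ and $a^{-1}$, which is impossible for a cyclically reduced power of a primitive element \cite{CMZ}.
\end{proof}

\section{Words in More Letters}\label{more}

If $w_1$ and $w_2$ involve disjoint sets of letters, then Schur's lemma gives
\begin{equation}\label{convolution}
c_j(w_1w_2)=\frac{c_j(w_1)\,c_j(w_2)}{j+1}.
\end{equation}
The coefficients of a word which is not primitive may well vanish on an arithmetic progression. For example, $c_j(w)=0$ for all odd $j$ as soon as some letter has odd exponent sum. One might therefore try to build a measure preserving word by multiplying words whose zero sets together cover the positive integers. With the words considered here, this cannot be done.

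\begin{theorem}\label{products}
Let $w=w_1\cdots w_s$, where the $w_i$ involve pairwise disjoint sets of letters, and each $w_i$ is either a tame word in two letters or the $k$th power of a letter for some $k\ge2$. Then $w$ is measure preserving neither on $\SU(2)$ nor on $\SO(3)$.
\end{theorem}

We use a theorem of B\'ezivin \cite{Be} and Methfessel \cite{Me}. If a power series in $\C[[\tau]]$ satisfies a nontrivial homogeneous linear differential equation over $\C(\tau)$, then the set of indices of its vanishing coefficients is the union of finitely many arithmetic progressions and a set of density zero.

\begin{proof}
Suppose that $w_i$ is tame. The period $I$ satisfies a Picard--Fuchs equation, so by \eqref{series} the theorem just quoted applies to $\Phi_{w_i}$. Let $M_i$ be a common multiple of the differences of the progressions which it provides. If one of these progressions contained a multiple of $M_i$, it would contain all large multiples of $M_i$, and hence all positive multiples of some $M$. This contradicts Theorem~\ref{progression}. So the multiples $j$ of $M_i$ with $c_j(w_i)=0$ have density zero.

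If $w_i$ is the $k$th power of a letter, with $k\ge2$, then the Weyl integration formula gives $c_j(w_i)=1$ for all even $j$, and we put $M_i=2$.

It follows that some positive multiple $j$ of $2M_1\cdots M_s$ has $c_j(w_i)\ne0$ for every $i$. By \eqref{convolution}, $c_j(w)\ne0$.
\end{proof}

\end{document}
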